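# On-Policy Temporal-Difference Learning with Wide ReLU Networks Can Emulate Arbitrary Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract**—On-policy temporal-difference (TD) learning converges with linear function approximation, and the guarantee extends to wide neural networks whose hidden features stay nearly fixed. We show that it does not extend to wide networks that learn their features. We construct a finite policy evaluation problem on which TD(0), applied to a two-layer ReLU action-value network with Gaussian initialization, never brings its error below 99% of the error of the zero predictor. The samples are on-policy, the chain is ergodic, and the network can represent the true values exactly. The result holds for the stochastic algorithm, at all iterations and at every sufficiently large width, with probability arbitrarily close to one. Moreover, the problem can be chosen so that selected predictions follow any prescribed inward-pointing vector field on a ball, to any accuracy and for all time.

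**Index Terms**—Temporal-difference learning, policy evaluation, neural networks, mean-field scaling, multi-agent reinforcement learning.

## I. Introduction

Temporal-difference learning [1] estimates the value of a policy from a stream of transitions. With on-policy samples and linear function approximation, it converges [2] and admits finite-time bounds [3]. Ding, Wei, Yang, Wang, and Jovanović [4] obtained an $O(1/T)$ bound, up to logarithmic factors, for a primal-dual variant run by a network of agents. The first direction they leave open is approximation by neural networks, which large applications rely on [5]. The basic question in that direction already arises for one agent: does on-policy TD learning find the value function when the network is wide enough? This paper gives a negative answer.

### A. Related work

Tsitsiklis and Van Roy [2] showed that on-policy TD can diverge with a specially designed spiral approximator. Brandfonbrener and Bruna [6] extended that example to general irreversible chains. These examples fit the approximator to the chain, and they leave open whether a standard overparametrized network can fail.

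The results for such networks have been positive. Convergence is known when the weights stay near their initial values [7], [8]. In the mean-field scaling [9], [10], the features move. Agazzi and Lu [8] proved that fixed points in this regime are optimal, and Zhang et al. [11] proved an error bound that vanishes as an additional scaling parameter grows. Reference [6] bounds the predictions of homogeneous networks and proves convergence when the tangent kernel is well conditioned relative to the irreversibility of the chain. For reversible chains, TD is a gradient method [12]. Gradient-based variants of TD reach stationary points with general smooth approximators [13].

Our proof uses several existing ideas. The conservation law between adjacent layers is standard [14]. Training dynamics are described by a metric in [15], and a single block of the kind used below is known to be a mirror flow after a change of time [16]. We also use singular perturbation [17], motion generated by oscillating inputs [18], and the embedding of vector fields in additive networks [19]. Universality of the kind proved here is known for competing species [20] and for learning in games [21].

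### B. Contributions

The first contribution is, to our knowledge, the first on-policy counterexample for an arbitrarily wide, randomly initialized ReLU network that represents the true values. One instance works for all large widths. The conclusion concerns the actual iterates under Markovian sampling, over an infinite horizon. The limiting dynamics have no spurious equilibrium, and their tangent kernel is uniformly positive definite.

The second contribution is a universality theorem. By choosing the environment and its state features, one can make the predictions of the network follow an arbitrary dynamical system. The key step shows that the metrics induced by small pieces of the network generate every symmetric matrix field in the plane, up to a constant multiple of the identity.

### C. Paper outline

Section II defines the problem and the network. Section III states the algorithm and the theorem, Section IV proves the theorem, and Section V discusses its scope. Two technical proofs appear in the Appendix.

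## II. Problem formulation and background

### A. Markov decision process and policy evaluation

Consider a Markov decision process (MDP) with finite state space $\mathcal S$, finite action space $\mathcal A$, and discount factor $\gamma\in(0,1)$. A deterministic policy $\pi$ induces a transition matrix $P$ and rewards $R(s)$. Its value function solves

$$V^\pi=R+\gamma PV^\pi .$$

Errors are measured in the norm $\|V\|_\Pi^2=\sum_s\Pi(s)V(s)^2$, where $\Pi$ is the stationary distribution of $P$. We write $|\cdot|$ for the Euclidean norm and the associated operator norm.

### B. Neural function approximation

Each state has a feature vector $\phi(s)\in\mathbb R^d$. The network has $m$ hidden units and, as in [5], one output per action:

$$Q_\theta(s,a)=\frac1m\sum_{j=1}^m v_{ja}\max\{w_j^T\phi(s),0\}.\tag{1}$$

Both layers are trained. The initial weights are independent, with $w_j\sim\mathcal N(0,2I)$ and $v_{ja}\sim\mathcal N(0,\sigma^2)$. The case $\sigma=0$ is allowed. The derivative of the ReLU at zero is taken to be zero.

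## III. Main result

### A. Neural TD algorithm

Let $s_0,s_1,\ldots$ be a trajectory of $P$, and put $V_t(s)=Q_{\theta_t}(s,\pi(s))$. The TD(0) update is

$$\theta_{t+1}=\theta_t+m\eta_t\delta_t\nabla_\theta Q_{\theta_t}(s_t,\pi(s_t)),\qquad \delta_t=R(s_t)+\gamma V_t(s_{t+1})-V_t(s_t).\tag{2}$$

The factor $m$ is the usual mean-field normalization. The stepsizes $\eta_t$ are deterministic, positive, and nonincreasing. We write $\tau_t=\sum_{i<t}\eta_i$.

### B. Assumptions

Our instances satisfy the following conditions, which exclude the familiar causes of failure.

**Assumption 1 (Ergodicity).** Every entry of $P$ is positive.

**Assumption 2 (Bounded data).** The feature vectors are distinct and nonzero, with $|\phi(s)|\le1$ and $|R(s)|\le1$.

**Assumption 3 (Exact representation).** For $m\ge d$, every function on $\mathcal S$ equals $Q_\theta(\cdot,\pi(\cdot))$ for some $\theta$.

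**Definition 1.** An *$\varepsilon$-trajectory* of a vector field $F$ from $\zeta^\circ$ is a locally absolutely continuous curve, defined on an interval starting at $0$, such that $|\zeta(0)-\zeta^\circ|\le\varepsilon$ and $|\dot\zeta-F(\zeta)|\le\varepsilon$ almost everywhere.

### C. Nonconvergence and universality

**Theorem 1.** *Let $\varepsilon\in(0,1)$. Let $F$ be a continuous vector field on the closed unit ball of $\mathbb R^q$ with $\langle F(\zeta),\zeta\rangle<0$ for $|\zeta|=1$, and let $|\zeta^\circ|<1$. There exist an MDP, a policy, and features satisfying Assumptions 1–3, states $s^1,\ldots,s^q$, and positive constants $\sigma_0,\kappa,c,C$ with the following property.*

*For every width $m$, every $\sigma\le\sigma_0$, every stepsize sequence, and every initial state, with probability at least*

$$1-C\Big(\frac1m+\sum_{t\ge0}\eta_t^2\Big),\tag{3}$$

*the iterates (2) satisfy both statements below.*

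*(i) For all $t\ge0$,*

$$\|V_t-V^\pi\|_\Pi\ \ge\ (1-\varepsilon)\|V^\pi\|_\Pi>0 .$$

*If $\sum_t\eta_t=\infty$, the sequence $V_t$ has no limit.*

*(ii) There is an $\varepsilon$-trajectory $\zeta$ of $F$ from $\zeta^\circ$, defined on $[0,\infty)$, such that*

$$\big|\kappa^{-1}V_t(s^j)+\zeta_j^\circ-\zeta_j(c\tau_t)\big|\le\varepsilon\qquad\text{for all }t\ge0,\ j\le q .$$

**Remark 1 (Width and stepsizes).** The instance and the constants do not depend on $m$ or on the stepsizes. Widening the network and scaling down square-summable stepsizes therefore drives the probability of failure to one.

**Remark 2 (Source of the failure).** Feature learning and the TD update are both needed. On our instances, freezing the hidden layer turns (2) into tabular TD with state-dependent stepsizes, which converges [2].

Alternatively, train both layers by gradient flow on the mean square value error or the mean square projected Bellman error. Here each is a strongly convex quadratic $\mathcal L$ in the predictions, minimized at $V^\pi$. For $m=\infty$ and $\sigma=0$, the flow has the form $\dot x=-\mathbf K(x)\nabla\mathcal L(x)$ with $\mathbf K\succeq I$; see Section IV-A. It converges exponentially. This supports the choice of a true gradient objective in [4] and [13].

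**Remark 3 (Multi-agent policy evaluation).** In the model of [4], give every agent the same reward and the same initial weights. Consensus-based TD(0) then reproduces (2) at every agent, for any doubly stochastic mixing matrix. Thus Theorem 1 applies on every communication graph.

## IV. Analysis of the dynamics: proofs

### A. Setting up the analysis

Call an instance *paired* if it has the following structure:

- The states are partitioned into $d$ pairs.
- A state $s$ in pair $b$ has feature $\phi(s)=e_b/d_s$, with $d_s>0$.
- The policy uses different actions at different states.

Represent a prediction $V$ by the coordinates $x_s=d_sV(s)$, and let $x_b\in\mathbb R^2$ be the part of $x$ belonging to pair $b$. For $x\in\mathbb R^2$, define

$$U(x)=\frac{1+\sqrt{1+4|x|^2}}2,\qquad K(x)=U(x)I+\frac{xx^T}{U(x)},\qquad M(x)=K(x)^{-1}.$$

These fields are smooth and even. They satisfy $K\succeq I$, $M(0)=I$, and $|M(x)|\le1/\max\{1,|x|\}$. Let $\mathbf K(x)$ and $\mathbf M(x)$ be the block-diagonal matrices with blocks $K(x_b)$ and $M(x_b)$. The mean field of a paired instance is

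$$f(x)=\mathbf K(x)g(x),\qquad g_s(x)=\frac{\Pi(s)}{d_s}\big[(\gamma P-I)(V-V^\pi)\big](s).\tag{4}$$

Its only zero corresponds to $V^\pi$.

**Lemma 2.** *Consider a paired instance satisfying Assumption 1. Suppose that all $\varepsilon_0$-trajectories of $f$ from $0$ lie in one bounded set. Then there are $\sigma_0,C>0$ such that, for $\sigma\le\sigma_0$ and with probability at least (3), some $\varepsilon_0$-trajectory $x$ of $f$ from $0$, defined on $[0,\infty)$, satisfies*

$$|d_sV_t(s)-x_s(\tau_t)|\le\varepsilon_0\qquad\text{for all }s,t .$$

*Proof.* See Appendix A. ∎

It remains to design $f$. We group the states into classes. Frequent transitions inside a class force its prediction errors to agree, which leaves one variable $z_\ell$ per class. Rare transitions between classes then give

$$\mathcal M(z)\dot z=(S-I)z,\tag{5}$$

where $S$ is a permutation matrix and each pair of states contributes one term to $\mathcal M$.

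Lemma 3 shows that these terms are very flexible. Lemma 4 gives a rotating wave that sustains itself, and Lemma 5 uses the wave to drive the prescribed dynamics. Section IV-C constructs the MDP.

### B. Useful lemmas

A *block* on $\mathbb R^n$ is a matrix field

$$z\mapsto E^TD\,M(c+DEz)\,DE .$$

Here the $2\times n$ matrix $E$ selects two distinct coordinates, $D$ is positive and diagonal, and $c\in\mathbb R^2$. Let $\mathcal C_n$ be the closure, under locally uniform convergence, of the nonnegative combinations of blocks.

Replace $D$ by $tD$, divide by $t^2$, and let $t\to0$. This shows that the constant field $E^TDM(c)DE$ belongs to $\mathcal C_n$. Hence $\mathcal C_n$ contains all nonnegative diagonal constants. Since $M_{12}$ takes both signs, it also contains, on any pair of coordinates, the constant

$$\begin{bmatrix}1/4&b\\ b&b'\end{bmatrix}\qquad\text{for any }b\in\mathbb R\text{ and all large }b'.\tag{6}$$

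**Lemma 3.** *Let $H$ be a continuous symmetric $2\times2$ matrix field on a compact subset of $\mathbb R^2$. Then $H$ is a uniform limit of fields $\tilde H$ such that $I+t\tilde H\in\mathcal C_2$ for all sufficiently small $t>0$.*

*Proof.* It suffices to show that the convex cone generated by the blocks and by $\pm I$ is dense. If it is not, the Hahn–Banach theorem gives a nonzero, compactly supported, symmetric matrix-valued measure $\mu$ with $\int\langle I,d\mu\rangle=0$ and

$$\Phi_D(c):=\int\big\langle DM(c+Dz)D,\,d\mu(z)\big\rangle\ge0\qquad\text{for all }c\text{ and }D .$$

We show that $\mu=0$.

*The total mass vanishes.* Put $\bar\mu=\int d\mu$. Scaling $D$ to zero gives $\langle DM(c)D,\bar\mu\rangle\ge0$. Taking $c=0$ shows that the diagonal entries of $\bar\mu$ are nonnegative. Their sum is zero, so both vanish. Since $M_{12}$ takes both signs, $\bar\mu_{12}=0$ as well.

*The function $\Phi_D$ vanishes.* Let $\chi\ge0$ be smooth, even, and compactly supported, with $\chi(0)=1$. Set

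$$M_r(x)=\int M(c+x)\chi(c/r)\,dc=\int M(c)\chi\big((c-x)/r\big)\,dc .$$

This function is even. Since $|M(c)|\le1/|c|$, its second derivatives are $O(1/r)$ on bounded sets. Thus $M_r(x)-M_r(0)\to0$ locally uniformly as $r\to\infty$. Together with $\bar\mu=0$, this gives $\int\Phi_D(c)\chi(c/r)\,dc\to0$. Fatou's lemma and continuity yield $\Phi_D\equiv0$.

*All moments vanish.* Write $D=\operatorname{diag}(d_1,d_2)$. The Taylor coefficient of $d_1^kd_2^l$ in $\Phi_D$ at $D=0$ is zero, so

$$a_1\partial_1^{k-2}\partial_2^{l}M_{11}+a_2\partial_1^{k-1}\partial_2^{l-1}M_{12}+a_3\partial_1^{k}\partial_2^{l-2}M_{22}=0 .$$

The coefficients $a_1,a_2,a_3$ are positive multiples of

$$\int z_1^{k-2}z_2^l\,d\mu_{11},\qquad\int z_1^{k-1}z_2^{l-1}\,d\mu_{12},\qquad\int z_1^kz_2^{l-2}\,d\mu_{22}.$$

A term with a negative exponent is absent, and we set its coefficient to zero. Applying $\partial_1^2\partial_2^2$ gives

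$$\partial_1^k\partial_2^l\big(a_1\partial_2^2M_{11}+a_2\partial_1\partial_2M_{12}+a_3\partial_1^2M_{22}\big)=0.\tag{7}$$

Equation (7) also holds for $rM(rx)$. Away from the origin, it therefore holds for the locally uniform limit

$$M_\infty(x)=\lim_{r\to\infty}rM(rx)=\tfrac12\big(|x|^{-1}I+\nabla^2|x|\big).$$

For $M_\infty$, with $u=x_1^2/|x|^2$, the expression in parentheses in (7) equals

$$\frac{a_1(2-3u)+a_3(3u-1)+(a_1+a_2+a_3)(2-15u+15u^2)}{2|x|^3}.\tag{8}$$

A homogeneous function of negative degree with one vanishing partial derivative is zero, because it is constant along lines on which it decays. Applying this fact $k+l$ times shows that (8) vanishes. The three polynomials in $u$ are linearly independent, so $a_1=a_2=a_3=0$. All moments of $\mu$ are thus zero, and $\mu=0$. ∎

We next identify $\mathbb R^2$ with $\mathbb C$ and write $\mathbf i$ for the imaginary unit. On a directed ring with $p$ sites, the linear system $\dot z_k=z_{k+1}-z_k$ damps a rotating wave at a rate of order $p^{-2}$. A change of metric of order $p^{-1}$ cancels this damping robustly.

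**Lemma 4.** *For every $\delta\in(0,1)$ there are a continuous symmetric matrix field $H$ on $\mathbb R^2$ and a number $\varepsilon_r>0$ with the following property. Let $h=2\pi/p\le\varepsilon_r$. Suppose that locally absolutely continuous curves $z_k$, $k\in\mathbb Z/p\mathbb Z$, satisfy $|z_k(0)-e^{\mathbf ihk}|\le\varepsilon_rh$ and*

$$\big|\dot z_k-(I+hH(z_k))(z_{k+1}-z_k)\big|\le\varepsilon_rh\big(h+|z_{k+1}-z_k|\big).\tag{9}$$

*Then, on their entire interval of definition,*

$$\big||z_k|-1\big|\le\delta,\qquad|\dot z_k-\mathbf ihz_k|\le\delta h\quad\text{a.e.}$$

*Proof.* See Appendix B. ∎

**Lemma 5.** *Let $\varepsilon,F,\zeta^\circ$ be as in Theorem 1. There are a dimension $n$, a permutation matrix $S$, a compact set $\mathcal Z\subset\mathbb R^n$ with an interior point $z^\circ$, a field $\mathcal M\in\mathcal C_n$ that is positive definite on $\mathcal Z$, and constants $\varepsilon_1,c_1>0$ such that the following hold for every $\varepsilon_1$-trajectory of $\mathcal M(z)^{-1}(S-I)z$ from $z^\circ$ that lies in $\mathcal Z$.*

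*(a) It stays at distance at least $1/2$ from the complement of $\mathcal Z$.*

*(b) Two fixed coordinates form a complex number $z_0$ with $z_0^\circ=1$ and $\big||z_0|-1\big|\le\varepsilon$. Its argument increases at a rate bounded away from zero.*

*(c) Further fixed coordinates $y_1,\ldots,y_q$ satisfy $y_j^\circ=\zeta_j^\circ$ and $|y_j(t)-\zeta_j(c_1t)|\le\varepsilon$, for some $\varepsilon$-trajectory $\zeta$ of $F$ from $\zeta^\circ$.*

*Proof.* We may assume that $\varepsilon$ is smaller than both $1-|\zeta^\circ|$ and $\min_{|\zeta|=1}|\langle F(\zeta),\zeta\rangle|$.

*Reduction to pairwise interactions.* Approximate $F$ within $\varepsilon/2$ on the ball by a trigonometric polynomial $\sum_{l=q+1}^Jf_l(\omega_l^T\zeta)$, where $J>q$. For $\xi=(\zeta,\xi_{q+1},\ldots,\xi_J)$, define a field $\hat F$ by

$$\dot\zeta=\sum_{l>q}f_l(\xi_l),\qquad\dot\xi_j=\omega_j^T\sum_{l>q}f_l(\xi_l)+\omega_j^T\zeta-\xi_j\quad(j>q).$$

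Let $\xi^\circ=(\zeta^\circ,(\omega_j^T\zeta^\circ)_{j>q})$. Along an $\varepsilon_2$-trajectory from $\xi^\circ$, the difference $\Delta_j=\xi_j-\omega_j^T\zeta$ obeys $\dot\Delta_j=-\Delta_j+O(\varepsilon_2)$. It therefore stays $O(\varepsilon_2)$.

Fix $\varepsilon_2$ small. Then $|\dot\zeta-F(\zeta)|\le\varepsilon$ while $\zeta$ is in the ball, so $\zeta$ never leaves it. All such trajectories satisfy $|\xi|\le r_0$ for some $r_0$. Each component of $\hat F$ is a sum of smooth functions of one variable, so we can write

$$\hat F_j(\xi)=\sum_{l\ne j}F_{jl}(\xi_j,\xi_l).$$

*The metric.* Let $\vartheta_j=\pi j/J$, and let $B$ be the $J\times2$ matrix with rows $(\cos\vartheta_j,\sin\vartheta_j)$. Define $G(y)=\operatorname{diag}(G_1(y),\ldots,G_J(y))$ by

$$G_j(y)=-\sum_{l\ne j}\frac{2}{\sin(\vartheta_j-\vartheta_l)}\int_0^{y_l}F_{jl}(y_j,u)\,du .$$

Choose the remaining parameters in the following order.

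1. Take $\delta$ and $a$ small, depending on $\hat F$, $\varepsilon$, and $\varepsilon_2$.
2. Apply Lemma 3 to each term of $G$. This gives $\tilde G$ with $|\tilde G-G|\le a^2$ on $|y|\le r_0+1$. Take $0<\beta\le a^2$ so small that $\frac12I+\beta\tilde G\in\mathcal C_J$.
3. Take $H$ and $\varepsilon_r$ from Lemma 4. Lemma 3, applied to $-H$, gives $\tilde H$ with $|\tilde H-H|\le\varepsilon_r/2$ on the disc of radius $2$. Take $p$ large, so that in particular $\frac12I-h\tilde H\in\mathcal C_2$.
4. Take $\lambda>0$ small, and then $\varepsilon_1$ small.

The coordinates are $z=(z_0,\ldots,z_{p-1},y)\in\mathbb C^p\times\mathbb R^J$. Set $z_k^\circ=e^{\mathbf ihk}$, $y^\circ=\xi^\circ$, and

$$\mathcal Z=\{z:\ \max_k|z_k|\le2,\ |y|\le r_0+1\}.$$

Let $S$ shift the ring and fix $y$. Define the symmetric field $\mathcal M$ so that (5) reads

$$\begin{aligned}(I-h\tilde H(z_k))\dot z_k-\mathbf 1_{\{k=0\}}\lambda aB^T\dot y&=z_{k+1}-z_k,\\ \lambda(I+\beta\tilde G(y))\dot y-\lambda aB\dot z_0&=0.\end{aligned}\tag{10}$$

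The entries coupling $y$ to $z_0$ come from (6), multiplied by $\lambda$. They use $\lambda/2$ of each diagonal entry for $y$, and $O(\lambda)$ of each diagonal entry for $z_0$. Hence, for small $\lambda$, the field $\mathcal M$ belongs to $\mathcal C_n$. It is positive definite on $\mathcal Z$ by a Schur complement.

*The wave.* Along an $\varepsilon_1$-trajectory in $\mathcal Z$, the second equation in (10) gives $|\dot y|=O(|\dot z_0|+\varepsilon_1)$. By the first equation, the left side of (9) is then at most

$$\big(\tfrac12\varepsilon_rh+O(h^2+\lambda)\big)|z_{k+1}-z_k|+O(\varepsilon_1).$$

Our choices make (9) hold. Lemma 4 gives (b), as well as $|\dot z_0|=O(h)$ and $\det(z_0,\dot z_0)=h(1+O(\delta))$.

*The driven variables.* From now on, implied constants depend only on $\hat F$ and $r_0$. Put $u=Bz_0$ and $\xi=y-au$. For $\varepsilon_1$ small, the second equation in (10) gives

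$$\begin{aligned}\dot\xi_j&=-\beta a\,G_j(\xi+au)\dot u_j+O(\beta a^3h)\\&=-\beta a\,G_j(\xi)\dot u_j-\beta a^2\sum_l\partial_lG_j(\xi)\,u_l\dot u_j+O(\beta a^3h).\end{aligned}$$

In particular, $|\dot\xi|=O(\beta ah)$. We have the identity

$$u_l\dot u_j=\tfrac12\tfrac{d}{dt}(u_lu_j)+\tfrac12\sin(\vartheta_j-\vartheta_l)\det(z_0,\dot z_0).$$

Remove the total derivatives by setting

$$\tilde\xi_j=\xi_j+\beta a\,G_j(\xi)u_j+\tfrac12\beta a^2\sum_l\partial_lG_j(\xi)u_lu_j .$$

Differentiating the coefficients in this correction contributes $O(\beta^2a^2h)$. The definition of $G_j$ now yields

$$\dot{\tilde\xi}=\beta a^2h\big(\hat F(\tilde\xi)+O(\delta+a)\big),\qquad\tilde\xi=y+O(a).$$

In the time $c_1t$, with $c_1=\beta a^2h$, the curve $\tilde\xi$ is an $\varepsilon_2$-trajectory of $\hat F$ from $\xi^\circ$. This proves (c). Finally, $|y|\le r_0+O(a)$ and $|z_k|\le1+\delta$ prove (a). ∎

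### C. Proof of Theorem 1

Apply Lemma 5 with accuracy $\varepsilon/10$.

**Step 1: The blocks.** Write each block as

$$E_b^TD_b\,M\big(c_b+D_bE_b(z-z^\circ)\big)\,D_bE_b,$$

and call $c_b$ its offset. By taking rational weights and repeating blocks, we can approximate $\mathcal M$ on $\mathcal Z$ by $n_0^{-1}$ times a finite sum of blocks. By continuity, we may take the two diagonal entries of each $D_b$ to be different. We enlarge this list in two ways.

- For every block $(E,D,c)$ with $c\ne0$, add $n'$ copies of $(E,D/n',-c)$. Their total contribution is $O(1/n')$.
- For every coordinate, add a block that uses this coordinate and has zero offset and a small $D$.

Make all errors so small that the resulting vector field differs from $\mathcal M^{-1}(S-I)z$ by at most $\varepsilon_1/2$ on $\mathcal Z$.

**Step 2: The MDP.** Create a pair of states for each block, one for each row of $D_bE_b$. The row of state $s$ has the form $d_se_{\ell(s)}^T$. This defines $d_s$, and hence $\phi(s)$, as well as the class $\ell(s)$. Let $\mathcal A=\mathcal S$ and $\pi(s)=s$. Transitions and rewards will not depend on the action.

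Stack the matrices $D_bE_b$ into $L$ and the offsets into $\mathbf c$. Define

$$x^\star=\mathbf c-Lz^\circ,\qquad V^\star(s)=x_s^\star/d_s .$$

The sum of the blocks is then $L^T\mathbf M(x^\star+Lz)L$.

Call a state a *probe* if its block has zero offset. A probe satisfies $V^\star(s)=-z^\circ_{\ell(s)}$. Choose probes $s',s''$ for the two coordinates of $z_0$, and probes $s^j$ for $y_j$, $j\le q$. Let $\Pi$ be a positive distribution that gives mass close to $1/2$ to each of $s'$ and $s''$. Since $z_0^\circ=1$, we can arrange that

$$\min\{\Pi(s'),\Pi(s'')\}\ge(1-\varepsilon/2)^2\|V^\star\|_\Pi^2>0.\tag{11}$$

Let $\rho(s)=d_s^2/\sum_{\ell(r)=\ell(s)}d_r^2$, and write $(Sz)_\ell=z_{\varsigma(\ell)}$. For a small $\nu\in(0,1)$, define the flows

$$W(s,r)=d_s^2\rho(r)\mathbf 1_{\{\ell(r)=\ell(s)\}}+\nu\rho(s)\rho(r)\mathbf 1_{\{\ell(r)=\varsigma(\ell(s))\}}+\nu^2 .$$

Each of the three terms has equal inflow and outflow at every state. Set $P(s,r)=\kappa_0W(s,r)/\Pi(s)$ for $r\ne s$, and put the remaining probability on the diagonal. Here $\kappa_0\in(0,1)$ is small and independent of $\nu$. Then $P$ is positive and has stationary distribution $\Pi$. Finally, set

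$$\gamma=1-\kappa_0\nu^2,\qquad R=(I-\gamma P)V^\star,$$

so that $V^\pi=V^\star$.

Decompose $x-x^\star=Lz+x^\perp$ with $L^Tx^\perp=0$. If $e=V-V^\star$, then $z_\ell=\sum_{\ell(s)=\ell}\rho(s)e(s)$. Substitution in (4) gives, on bounded sets,

$$\kappa_0^{-1}g_s=d_s\big(z_{\ell(s)}-e(s)\big)+\nu\frac{\rho(s)}{d_s}\big(z_{\varsigma(\ell(s))}-e(s)\big)+O(\nu^2).$$

Consequently,

$$\kappa_0^{-1}g=-x^\perp+O(\nu),\qquad\kappa_0^{-1}L^Tg=\nu(S-I)z+O(\nu^2).\tag{12}$$

In Steps 3 and 4, let $x$ be any $\nu^2$-trajectory of $f/\kappa_0$ from $0$. If its interval is finite, continue it by an exact solution. All estimates are uniform over such trajectories as $\nu\to0$.

**Step 3: The initial transient.** At $\nu=0$, the equation is $\dot x=-\mathbf K(x)x^\perp$. Its solution from $0$ is $x_b^0(t)=\varphi_b(t)c_b$, where

$$\dot\varphi_b=\sqrt{1+4\varphi_b^2|c_b|^2}\,(1-\varphi_b),\qquad\varphi_b(0)=0 .$$

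Indeed, this curve solves $\dot x=-\mathbf K(x)(x-\mathbf c)$. The function $\varphi_b$ depends only on $|c_b|$, so the copies added in Step 1 give $L^T(x^0-\mathbf c)=0$. Hence $(x^0)^\perp=x^0-\mathbf c$. The curve $x^0$ converges to $\mathbf c$, and its probe coordinates remain zero.

Let $\mathcal X$ be a closed ball containing the unit neighborhoods of this curve and of $x^\star+L\mathcal Z$. While $x\in\mathcal X$, the bound $\mathbf K\succeq I$ and (12) give

$$\tfrac12\tfrac d{dt}|x^\perp|^2\le-|x^\perp|^2+O(\nu)|x^\perp| .$$

Therefore

$$|x^\perp(t)|+|\dot x(t)|=O(e^{-t}+\nu).\tag{13}$$

Put $t_1=\log(1/\nu)$. On any fixed interval $[0,T]$, Gronwall's inequality gives $x\to x^0$ uniformly. On $[T,t_1]$, both curves move by $O(e^{-T}+\nu t_1)$. It follows that $x$ remains in $\mathcal X$ until $t_1$, and

$$\sup_{t\le t_1}|x(t)-x^0(t)|=o(1).\tag{14}$$

**Step 4: The slow motion.** Define

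$$N(x)=\big(L^T\mathbf M(x)L\big)^{-1}L^T\mathbf M(x),\qquad\tilde z=N(x)(x-x^\star).$$

Since $NL=I$, we have $\tilde z=z+Nx^\perp$ and $\dot NL=0$. By (14), $\tilde z(t_1)=z^\circ+o(1)$. For $t\ge t_1$, as long as $x\in\mathcal X$ and $\tilde z\in\mathcal Z$, equations (12) and (13) give

$$\dot{\tilde z}=N\dot x+\dot Nx^\perp=\nu\big(L^T\mathbf M(x^\star+L\tilde z)L\big)^{-1}(S-I)\tilde z+O(\nu^2).$$

For small $\nu$, the curve $\bar z(t)=\tilde z(t_1+n_0t/\nu)$ is thus an $\varepsilon_1$-trajectory of the system in Lemma 5. By part (a), it cannot reach the boundary of $\mathcal Z$. Since $x=x^\star+L\tilde z+O(\nu)$, the curve $x$ cannot reach the boundary of $\mathcal X$ either. These estimates therefore hold for all time.

The speed of $\bar z$ is bounded, and $\nu t_1\to0$. Together with (14), this shows that every probe satisfies

$$\sup_{t\ge0}\big|x_s(t)/d_s+z^\circ_{\ell(s)}-\bar z_{\ell(s)}(\nu t/n_0)\big|=o(1).\tag{15}$$

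**Step 5: The stochastic iterates.** Fix $\nu$ small, and apply Lemma 2 with a sufficiently small $\varepsilon_0\le\kappa_0\nu^2$. With probability at least (3), equation (15) gives

$$\big|V_t(s)+z^\circ_{\ell(s)}-\bar z_{\ell(s)}(\kappa_0\nu\tau_t/n_0)\big|\le\varepsilon/10\tag{16}$$

for every probe $s$ and every $t$. Lemma 5(c) now proves (ii), with $\kappa=1$ and $c=c_1\kappa_0\nu/n_0$.

By (16) and Lemma 5(b), the errors at $s'$ and $s''$ form a vector of length at least $1-\varepsilon/2$. Combining this with (11) proves the inequality in (i). If $\tau_t\to\infty$, this vector follows a point that circles the origin forever, so $V_t$ has no limit.

It remains to check Assumptions 2 and 3. The features are distinct by Step 1. To represent a function $V$, take $w_b=e_b$ for each pair $b$ and $v_{b,\pi(s)}=m\,d_sV(s)$ for the states $s$ in that pair, and set all other weights to zero. Finally, multiply all features and rewards by a small $\kappa>0$. This scales predictions and values by $\kappa$, and it affects the weights exactly as multiplying the stepsizes by $\kappa^2$ would. Assumption 2 then holds, and only the constants $c$ and $C$ change. ∎

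## V. Concluding remarks

On-policy sampling, exact representation, and unlimited width do not make TD learning converge once the hidden features are trained. The error can stay near its initial size forever while the predictions carry out an unrelated, prescribed motion. A general guarantee for neural policy evaluation must therefore restrict the chain, restrict the network, or change the algorithm.

The construction has limits that suggest further questions.

1. It uses a bias-free network, small initial output weights, and a separate action for each state. Networks with biases, a single output, or a fixed number of actions are not covered.
2. The discount factor is close to one, and the proof gives no useful bound on the number of states. It remains open whether the same behavior occurs for every fixed $\gamma$.
3. Remark 2 concerns exact gradient flow. It does not settle the primal-dual method of [4] when both variables are neural networks trained on one time scale.

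## Appendix

### A. Proof of Lemma 2

Fix a pair $b=\{r_1,r_2\}$. The weights of unit $j$ that affect its predictions form the triple $(w_{jb},v_{j,\pi(r_1)},v_{j,\pi(r_2)})$, which we index by $0,1,2$. This triple changes only when $w_{jb}>0$ and $s_t=r_i$ for some $i$. In that case it is multiplied by

$$I+\frac{\eta_t\delta_t}{d_{r_i}}Y_i,\qquad Y_i=e_0e_i^T+e_ie_0^T .$$

Let $T_{b,t}$ be the product of these matrices over the visits to $b$ before time $t$. Write its first column as $(u,v)\in\mathbb R\times\mathbb R^2$, and put $\hat x_{b,t}=uv$. Thus $\hat x_0=0$.

Let $\mathcal X$ be a closed ball containing the unit neighborhood of all $\varepsilon_0$-trajectories from $0$, and let $\bar r=4\max_{x\in\mathcal X,\,b}U(x_b)^{1/2}$. Let $t_*$ be the first time at which some pair has $|T_{b,t}|>\bar r$ or $u<1/2$. Put $\Sigma=\sum_t\eta_t^2$. We may assume that $\Sigma$ is small, since otherwise (3) is vacuous for large $C$. Fix a small $\iota>0$. Implied constants below do not depend on $m,\sigma,\iota$, or the stepsizes.

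*Initialization.* By Chebyshev's inequality, with probability at least $1-O(1/(\iota^2m))$, the initial triples $(w,v')$ of every pair satisfy

$$\Big|\frac1m\sum_j\max\{w,0\}^2-1\Big|\le\iota,\qquad\frac1m\sum_j|v'|^2\le4\sigma^2 .$$

Condition on such an initialization. Before $t_*$, there are three cases.

- A triple with $w\le0$ contributes nothing.
- A triple with $w>2\bar r|v'|$ keeps a positive first coordinate, so it equals $T_{b,t}(w,v')$. The product of its input weight and output weights is $w^2uv+O(w|v'|+|v'|^2)$.
- For any other triple, both its contribution and $w^2uv$ are $O(|v'|^2)$.

Hence

$$d_sV_t(s)=\hat x_{s,t}+O(\iota+\sigma)\qquad(t<t_*).\tag{17}$$

In particular, $\delta_t$ is bounded before $t_*$.

*Conservation.* Let $\Gamma=\operatorname{diag}(1,-1,-1)$. Since $Y_i\Gamma+\Gamma Y_i=0$, each step changes $T^T\Gamma T$ by $O(\eta_t^2)$. Thus

$$T_{b,t}^T\Gamma T_{b,t}=\Gamma+O(\Sigma)\qquad(t\le t_*).\tag{18}$$

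It follows that $u^2-|v|^2=1+O(\Sigma)$, and that $u^2I+vv^T=K(uv)+O(\Sigma)$.

At a visit to $r_i$, the increment of $uv$ is $(\eta_t\delta_t/d_{r_i})(u^2I+vv^T)e_i+O(\eta_t^2)$. With $o_t=(s_t,s_{t+1})$, equation (17) therefore gives

$$\hat x_{t+1}=\hat x_t+\eta_t\big[\Psi(\hat x_t,o_t)+O(\iota+\sigma+\Sigma^{1/2})\big]\qquad(t<t_*),$$

where $\Psi$ is smooth in its first argument and has stationary mean $f$.

*Sampling noise.* We use the Poisson equation, as in [22]. The finite chain $o_t$ is irreducible. If $\mathsf P$ is its transition operator, then $\Psi-f=\hat\Psi-\mathsf P\hat\Psi$ for some $\hat\Psi$ that is smooth in $x$. The accumulated noise

$$Z_t=\sum_{i<t\wedge t_*}\eta_i\big(\Psi(\hat x_i,o_i)-f(\hat x_i)\big)$$

equals

$$\sum_{i<t\wedge t_*}\eta_i\big(\hat\Psi(\hat x_i,o_{i+1})-\mathsf P\hat\Psi(\hat x_i,o_i)\big)+\sum_{i<t\wedge t_*}\eta_i\big(\hat\Psi(\hat x_i,o_i)-\hat\Psi(\hat x_i,o_{i+1})\big).$$

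The first sum is a martingale with second moment $O(\Sigma)$. The second is $O(\eta_0+\Sigma)$, by summation by parts and monotonicity of the stepsizes. For $\Sigma$ small, Doob's inequality gives $\sup_t|Z_t|\le\iota$ with probability at least $1-O(\Sigma/\iota^2)$.

*Conclusion.* On this event, interpolate linearly between the points $x(\tau_t)=\hat x_t-Z_t$, $t\le t_*$. Then $|\dot x-f(x)|=O(\iota+\sigma+\Sigma^{1/2})$. For $\iota,\sigma_0,\Sigma$ small, $x$ is an $\varepsilon_0$-trajectory from $0$, so $\hat x_t\in\mathcal X$ for $t\le t_*$.

Suppose that $t_*<\infty$. Since the steps are small, $|T_{b,t_*}|\le2\bar r$ and $u>0$ at that time. Equation (18) then gives $u>1/2$. A matrix with $T^T\Gamma T=\Gamma$ and first column $(u,v)$ has norm $|u|+|v|\le2U(uv)^{1/2}$. By compactness, (18) and $\hat x_{t_*}\in\mathcal X$ imply $|T_{b,t_*}|<\bar r$ when $\Sigma$ is small. This contradicts the definition of $t_*$.

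Hence $t_*=\infty$, and (17) gives the required approximation. If $\tau_t$ is bounded, continue $x$ by an exact solution. ∎

### B. Proof of Lemma 4

Write $(\nabla u)_k=u_{k+1}-u_k$. The operator $e^{t\nabla}$ averages shifts by a Poisson variable $X$ of mean $t$. It is a contraction in the maximum norm, and

$$\|\nabla e^{t\nabla}\|_{\infty\to\infty}\le\mathbb E|X/t-1|\le t^{-1/2}.\tag{19}$$

The same norm is at most the sum of the moduli of the eigenvalues, which is at most $2\sum_{k\ge1}hk\,e^{-8k^2t/p^2}$. Use (19) for $t\le p^2$ and this bound for $t>p^2$. For an absolute constant $C_0\ge1$, we obtain

$$\int_0^\infty\|\nabla e^{t\nabla}\|_{\infty\to\infty}\,dt\le C_0/h.\tag{20}$$

Set $A=8C_0$ and $\delta'=\delta/10$. For $|z|\ge1/2$, define the real-linear map $H(z)$ by

$$H(z)(z\omega)=\big(\tfrac12-A^2\log|z|\big)\,z\,\mathbf i\bar\omega,\qquad\omega\in\mathbb C .$$

This map is a multiple of a reflection, so it is symmetric. Extend $H$ continuously to the plane.

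Write $z_k=\exp(\rho_k+\mathbf i(hk+\psi_k))$, with $\psi_k(0)$ near zero. Within this proof, put

$$\alpha=\nabla\rho/h,\qquad\beta=\nabla\psi/h,\qquad\chi=A^2\rho .$$

All three are $O(\varepsilon_r)$ initially. Consider an interval starting at zero on which

$$\|\alpha\|_\infty\le2\delta'/A,\qquad\|\beta\|_\infty\le\delta',\qquad\|\chi\|_\infty\le2\delta'.\tag{21}$$

With $\omega_k=h(\alpha_k+\mathbf i(1+\beta_k))$, we have

$$(z_{k+1}-z_k)/z_k=\omega_k+\tfrac12\omega_k^2+O(h^3).$$

Divide the expression inside the norm in (9) by $z_k$, and separate real and imaginary parts. Since $h\le\varepsilon_r$, this gives

$$\dot\rho=\nabla\rho-h^2A^2\rho+h^2f_1,\qquad\dot\psi=h+\nabla\psi+h^2f_2,$$

where, coordinatewise,

$$f_1=-\tfrac12\beta+\tfrac12(\alpha^2-\beta^2)-\chi\beta+O(\varepsilon_r),\qquad f_2=\alpha\big(\tfrac32+\beta-\chi\big)+O(\varepsilon_r).$$

For $\varepsilon_r$ small, (21) implies $\|f_1\|_\infty\le\delta'$ and $\|f_2\|_\infty\le4\delta'/A$. Variation of constants, together with (19) and (20), yields

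$$\begin{aligned}\|\chi\|_\infty&\le O(\varepsilon_r)+\delta',\\ \|\alpha\|_\infty&\le O(\varepsilon_r)+h\delta'\int_0^\infty e^{-h^2A^2t}t^{-1/2}\,dt=O(\varepsilon_r)+\sqrt\pi\,\delta'/A,\\ \|\beta\|_\infty&\le O(\varepsilon_r)+4C_0\delta'/A=O(\varepsilon_r)+\delta'/2 .\end{aligned}$$

For $\varepsilon_r$ small, independently of $p$, these bounds are strictly stronger than (21). By continuity, (21) holds throughout the interval of definition. Both conclusions follow from $|z_k|=e^{\rho_k}$ and $\dot z_k/z_k=\omega_k+O(h^2)$. ∎
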